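\documentclass[oneside,11pt]{amsart}
\usepackage{times,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\oM}{\overline M}
\newcommand{\oP}{\overline P}
\newcommand{\oR}{\overline R}
\newcommand{\on}{\overline\nabla}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Affine immersions into nonhomogeneous targets]{Existence of $G$-structure preserving affine immersions into nonhomogeneous targets}
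\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A15, 53B05, 53C10, 53C40, 32B20}
\keywords{$G$-structures, affine immersions, prolongation, generic metrics}

\begin{document}

\begin{abstract}
We extend the affine immersion theorem of Piccione and Tausk to a class of targets that contains all compact real-analytic affine manifolds with $G$-structure. No auxiliary data are prescribed. Existence is governed by finitely many derivatives of the classical compatibility equations, and their number depends only on the target. For a generic complete smooth Riemannian target of dimension $\bar n$, we show that fundamental forms on a manifold of dimension at least two are realized by an isometric immersion if and only if they are realized to order $11\bar n$ at each point. Examples show that no such criterion holds for all smooth targets, or for all complete analytic ones.
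\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of affine and isometric immersions with prescribed invariants into a manifold that need not have any symmetry. Piccione and Tausk \cite[Theorem~7.4]{PT} solved the problem when the target is an \emph{infinitesimally homogeneous} affine manifold with $G$-structure, which means that its torsion, curvature and inner torsion have the same components in all frames of the structure. The Gauss, Codazzi, Ricci, torsion and inner torsion equations are then conditions on the data alone. They guarantee local solutions, and global ones if the domain is simply-connected and the target is geodesically complete.

The related results known to us are of two kinds. Those of the first kind treat special targets, and in general add vector fields or other structures to the data. They cover homogeneous spaces \cite{ET,Blaom}, three-dimensional unimodular Lie groups \cite{CMS} and warped products \cite{LO,RM}. Those of the second kind allow arbitrary targets and follow the pattern of the Cartan--Ambrose--Hicks theorem; see Pawel and Reckziegel \cite{PR} for the totally geodesic case and Yu \cite{Yu1,Yu2} for isometric immersions. There one must first develop a family of curves into the target, and then verify the compatibility equations along all of them. For analytic data and targets one may instead verify the equations and \emph{all} their derivatives at one point, in the spirit of Nagano's theorem \cite{Nagano}.

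We give a criterion of \emph{finite order} in the original data. Let $Z_k$ be the set of initial conditions at which the immersion problem can be solved to order $k$; it is the zero set of explicit derivatives of the classical equations. Our central result, Theorem~\ref{thm:main}, concerns targets that we call \emph{tame}. They include the infinitesimally homogeneous ones, all compact real-analytic ones (for every $G$), and their coverings. For each tame target there is an integer $k$, \emph{independent of the data}, with the following properties. Over a dense open subset of the domain $M$, the set $Z_k$ is exactly the set of initial conditions of local solutions. This is true over all of $M$ if and only if the projection $Z_k\to M$ is open. If the target is complete and the data are analytic on a simply-connected $M$, a global solution exists if and only if $Z_k\to M$ is onto. The theorem of Piccione and Tausk is the case in which all initial conditions belong to $Z_k$.

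The statement one would like best is that, for every smooth target, solvability at each point to an order depending only on the dimension implies solvability. We prove it for generic complete Riemannian targets of dimension $\bar n$, with order $11\bar n$, for smooth data on any manifold of dimension at least two (Theorem~\ref{thm:generic}). We also show that it is false in general. No order works for all compact analytic targets of a given dimension. There are a compact smooth target and a complete analytic one for which no order works at all. Finally, the openness condition above cannot be replaced by surjectivity when the data are merely smooth. We do not claim that $11\bar n$ is optimal, and we do not compute the integer $k$ of Theorem~\ref{thm:main}.

As in \cite{PT}, the problem is written as an equation $F^*\bar\lambda=\lambda$ for a map into the $G$-structure of the target. The Frobenius theorem does not apply directly, because the sets $Z_k$ may be singular. We use a \L ojasiewicz inequality, with exponent independent of the data, to show that the set of points discarded by successive differentiations drops in dimension at controlled stages. Descent on dimension is familiar from differential elimination over algebraically closed fields \cite{DJS,OPV}; here the equations are real and their coefficients are only smooth along $M$. Our use of Baire's theorem recalls Boas's proof of Pringsheim's theorem \cite{Boas}. The generic theorem rests on a codimension count in jet spaces, a method used by Lytchak and Petrunin \cite{LP} to exclude, among other things, totally geodesic submanifolds (see also \cite{MW}).

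\section{Notations and terminology}

\subsection*{Targets, data and solutions}
Let $G$ be a Lie subgroup of $\GL(\R^{\bar n})$, with Lie algebra $\mathfrak g$. A \emph{target} is an $\bar n$-dimensional manifold $\oM$ with a connection $\on$ and a $G$-structure $\oP$. The \emph{data} are those of \cite[Section~7]{PT}: an $n$-dimensional affine manifold $(M,\nabla)$, a vector bundle $E^0$ of rank $\bar n-n$ with a connection $\nabla^0$, a second fundamental form $\alpha^0$, a Weingarten form $A^0$, and a $G$-structure $\widehat P$ on $\widehat E=TM\oplus E^0$. They determine a connection on $\widehat E$ by
\[\widehat\nabla_v(w+e)=\nabla_vw+\alpha^0(v,w)+A^0(v,e)+\nabla^0_ve.\]
We use only $\widehat\nabla$, $\widehat P$ and the inclusion $TM\to\widehat E$. Everything is $C^\infty$ unless stated otherwise. A target, or a set of data, is \emph{analytic} if the manifold, bundles and connections are real-analytic and the $G$-structure has real-analytic local sections.

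Let $Q$ be the manifold of all $G$-structure preserving linear maps $\sigma:\widehat E_x\to T_y\oM$, with $x\in M$ and $y\in\oM$, and set $\pi(\sigma)=x$. A local section $L$ of $\pi:Q\to M$ covers a map $f$ into $\oM$. It is a \emph{solution} if $L\vert_{TM}=\dd f$ and $L$ carries $\widehat\nabla$ to $f^*\on$. This says precisely that $f$ is a $G$-structure preserving affine immersion with the prescribed invariants and with normal bundle $L(E^0)$. Each $L_x$ is called an \emph{initial value} of the solution.

\subsection*{Local description}
Set $V=\R^{\bar n}\oplus\gl(\R^{\bar n})$. Let $\bar\lambda=(\bar\theta,\bar\omega)$ be the $V$-valued $1$-form on $\oP$ made of the canonical form and the connection form. Take a chart $U$ of $M$ and a section $s:U\to\widehat P$. Let $\lambda=(\theta,\omega)$, where $\theta=s^{-1}\vert_{TM}$ and $\omega$ is the connection form of $\widehat\nabla$ in the frame $s$. We identify $\pi^{-1}(U)$ with $U\times\oP$ by $\sigma\mapsto(x,\sigma\circ s(x))$. Solutions then correspond to maps $F$ into $\oP$ with
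\begin{equation}\label{eq:PDE}
F^*\bar\lambda=\lambda.
\end{equation}
For a subset $Y$ of a product $U\times X$, we write $Y(x)=\{\xi:(x,\xi)\in Y\}$.

The \emph{characteristic map} $\chi=(T,R,\mathfrak I)$ assigns to $p\in\oP$ the components in the frame $p$ of the torsion, the curvature and the inner torsion. Here $\mathfrak I(p)\in\Lin(\R^{\bar n},\gl(\R^{\bar n})/\mathfrak g)$, and on $\oP$ we have
\begin{equation}\label{eq:structure}
\bar\omega+\mathfrak g=\mathfrak I(\bar\theta),\qquad
\dd\bar\theta+\bar\omega\wedge\bar\theta=T(\bar\theta,\bar\theta),\qquad
\dd\bar\omega+\bar\omega\wedge\bar\omega=R(\bar\theta,\bar\theta).
\end{equation}

\subsection*{Definable sets}
\emph{Definable} means globally subanalytic. Definable sets are stable under Boolean operations, products and projections. Semialgebraic maps, restrictions of analytic maps to relatively compact balls, and derivatives of definable maps are definable. We need the following facts from \cite[Section~4]{DM}.
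\begin{itemize}
\item[(D1)] A definable set is a finite union of locally closed sets. Hence its preimage under a continuous map has nowhere dense boundary.
\item[(D2)] If $A$ is definable and nonempty, then $\dim(\overline A\setminus A)<\dim A$.
\item[(D3)] If $\mu:\R^q\times\left]0,1\right]\to\left]0,+\infty\right[$ is definable, there is a finite set of exponents such that, for each $a$, $\mu(a,t)/t^r$ has a finite nonzero limit as $t\to0$ for some $r$ in that set.
\end{itemize}

\subsection*{Three classical results}
If $\psi$ is an analytic map on an open subset of a Euclidean space, then on each compact subset $\min\{1,\dist(\cdot,\psi^{-1}(0))\}^K\le K|\psi|$ for some integer $K$ (\L ojasiewicz; see \cite[Section~6]{BM}). The ring of germs of analytic functions along a closed ball is Noetherian \cite{Frisch}. Finally, let $Y$ be relatively closed in an open subset of a Euclidean space, and let $D$ be a smooth vector field on that open set. If $\dist(z+tD(z),Y)=o(t)$ for all $z\in Y$, then $Y$ is invariant under the flow of $D$ (Nagumo's theorem; see \cite{Brezis}).

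\section{Solutions of finite order}

\begin{defin}
For $k\ge1$, let $Z_k$ be the set of $\sigma\in Q$ for which there is a local section $L$, with $L_x=\sigma$ at $x=\pi(\sigma)$, such that the $k$-jet of $F^*\bar\lambda-\lambda$ at $x$ vanishes. Set $Z_\infty=\bigcap_kZ_k$.
\end{defin}

The condition says that $L\vert_{TM}-\dd f$ and the covariant derivative of $L$ have vanishing $k$-jets at $x$, so it does not depend on $s$. Initial values of solutions lie in $Z_\infty$. Notice that $x\in\pi(Z_k)$ if and only if $j^k_x\lambda$ belongs to a subset of jet space that depends only on the target. Thus $\pi(Z_k)=M$ is a differential relation of order $k$ on the data.

Let us find equations for $Z_k$. Set $V_0=\R^{\bar n}\oplus\mathfrak g$ and choose a complement $\mathfrak m$ of $\mathfrak g$ in $\gl(\R^{\bar n})$. Write $\bar\lambda=\bar\eta+\bar\beta$ and $\lambda=\eta+\beta$ according to $V=V_0\oplus\mathfrak m$. The form $\bar\eta$ is a coframe on $\oP$. For $v\in V_0$, let $H_v$ be the vector field with $\bar\eta(H_v)=v$. By \eqref{eq:structure},
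\[\bar\beta=b(\bar\eta),\qquad \dd\bar\eta(H_v,H_w)=c(v,w),\]
where $b:\oP\to\Lin(V_0,\mathfrak m)$ and $c:\oP\to\Lin(\Lambda^2V_0,V_0)$ are polynomial functions of $\chi$. Write $\eta_i=\eta(\partial_i)$ and $\beta_i=\beta(\partial_i)$. On $U\times\oP$ define
\[D_i=\partial_i+H_{\eta_i},\qquad B_i=b(\eta_i)-\beta_i,\qquad C_{ij}=c(\eta_i,\eta_j)-\dd\eta(\partial_i,\partial_j),\]
and set $D_v=\sum v^iD_i$ for $v\in\R^n$. The equation $B=0$ is the inner torsion equation of \cite{PT}. Where it holds, $C=0$ is the $V_0$-component of the Gauss, Codazzi, Ricci and torsion equations. Let $\Psi_k$ be the list of all functions
\[D_{i_1}\cdots D_{i_r}B_i\quad(0\le r\le k),\qquad D_{i_1}\cdots D_{i_r}C_{ij}\quad(0\le r\le k-1).\]
The map $\Psi_k(x,\cdot)$ depends on the data only through $j^k_x\lambda$.

Given $\sigma\in Q$, center the chart at $\pi(\sigma)$. The \emph{radial section} through $\sigma$ is the map $\widetilde F(x)=(x,F(x))$ obtained by following the flow of $D_x$ from $\sigma$ for unit time. It is defined on a ball around $0$.

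\begin{lem}\label{lem:radial}
Over $U$ we have $Z_k=\Psi_k^{-1}(0)$; in particular, $Z_k$ is closed. A solution with initial value $\sigma$ agrees near $\pi(\sigma)$ with the radial section through $\sigma$. If the radial section takes values in $Z_1$, it is a solution.
\end{lem}
\begin{proof}
For any local map $F$ set $\widetilde F=(\Id,F)$ and $\epsilon=F^*\bar\eta-\eta$. Then
\begin{gather}
F^*\bar\beta-\beta=b(\epsilon)+B\circ\widetilde F,\label{eq:defectB}\\
\dd\epsilon(\partial_i,\partial_j)=C_{ij}\circ\widetilde F+c(\epsilon_i,\eta_j)+c(\eta_i,\epsilon_j)+c(\epsilon_i,\epsilon_j).\label{eq:defectC}
\end{gather}
Suppose that $F^*\bar\lambda-\lambda=O(|x|^{k+1})$. These identities give
\begin{equation}\label{eq:orders}
B\circ\widetilde F=O(|x|^{k+1}),\qquad C\circ\widetilde F=O(|x|^k).
\end{equation}
Moreover, $\partial_i(\psi\circ\widetilde F)=(D_i\psi)\circ\widetilde F+O(|x|^{k+1})$ for every smooth $\psi$. Repeated differentiation yields $\Psi_k(\widetilde F(0))=0$.

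Now let $\widetilde F$ be the radial section through $\sigma$. Then $\epsilon_{tx}(x)=0$. For $w\in\R^n$, the function $u(t)=t\epsilon_{tx}(w)$ therefore satisfies
\[u'(t)=t\,\dd\epsilon_{tx}(x,w)=t\,C_{\widetilde F(tx)}(x,w)+c\big(\eta_{tx}(x),u(t)\big),\qquad u(0)=0.\]
By Gronwall's inequality, for $x$ in a compact ball,
\begin{equation}\label{eq:gronwall}
|\epsilon_x|\le K|x|\max_{0\le t\le1}\big|C(\widetilde F(tx))\big|.
\end{equation}
The Taylor series of $\psi\circ\widetilde F$ at $0$ is $\sum_r(D_x^r\psi)(\sigma)/r!$. Hence $\Psi_k(\sigma)=0$ implies \eqref{eq:orders}, and then \eqref{eq:gronwall} and \eqref{eq:defectB} give $\sigma\in Z_k$. The same two formulas show that \eqref{eq:PDE} holds if $B$ and $C$ vanish along $\widetilde F$. Finally, the graph of a solution is tangent to all the $D_i$, so it is radial.
\end{proof}

\section{Tame affine manifolds with $G$-structure}

\begin{defin}\label{def:tame}
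The target is \emph{tame} if there are a definable open set $X\subset\R^m$ and definable analytic maps $\chi_0$ and $\rho$ on $X$, the latter with values in $\Lin(V,\R^m)$, with the following property. Every point of $\oP$ has a neighborhood carrying a smooth map $\phi$ into $X$ such that
\[\chi=\chi_0\circ\phi,\qquad\dd\phi=\rho(\phi)\circ\bar\lambda.\]
We call $(X,\chi_0,\rho)$ a \emph{model} of the target. The target is \emph{complete} if the Riemannian metric $|\bar\lambda|^2$ on $\oP$ is complete.
\end{defin}

In other words, the characteristic tensors depend on finitely many quantities that obey a closed system of differential equations. A complete Riemannian manifold with its orthonormal frame bundle is a complete target, since $\oP\to\oM$ is proper and does not increase lengths.

\begin{example}\label{exa:infhom}
An infinitesimally homogeneous target is tame, with $m=0$. If it is geodesically complete, then it is complete. Indeed, by \cite[Proposition~6.4]{PT}, the automorphisms of the universal covering of each component act transitively on its $G$-structure, and they preserve $\bar\lambda$. The converse is false: a Lie group with a left invariant frame is a complete target for every left invariant connection.
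\end{example}

\begin{example}\label{exa:charts}
Suppose that each point of $\oM$ has a neighborhood with coordinates $y$, a section $\bar s$ of $\oP$, and a smooth map $h$ into a fixed definable open set $X'$. Suppose also that $\partial h/\partial y$, the matrix of $\bar s$ and the Christoffel symbols are fixed definable analytic functions of $h$. Then the target is tame. Take $X=X'\times\GL(\R^{\bar n})$ and $\phi(\bar s(y)a)=(h(y),a)$. We have
\[\dd y=\bar s\,a\,\bar\theta,\qquad\dd a=a\,\bar\omega-(\bar s^*\bar\omega)(\dd y)\,a,\]
and $\chi$ is obtained from its value at $\bar s(y)$ by a formula that is rational in $a$.

In particular, \emph{every compact analytic target is tame}, whatever $G$ is. To see this, cover $\oM$ by finitely many coordinate balls, each relatively compact in the domain of an analytic chart and of an analytic section of $\oP$. Translate them to disjoint balls in $\R^{\bar n}$, call their union $X'$, and set $h=y$. The same model serves for coverings of $\oM$. The criterion also applies to Riemannian metrics whose coefficients are analytic and semialgebraic in finitely many semialgebraic charts.
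\end{example}

\begin{example}\label{exa:AS}
All homogeneous Riemannian manifolds of dimension $\bar n$, with their full orthonormal frame bundles, have a common model. By \cite{AS}, such a manifold carries a tensor $S$ such that $\oR$ and $S$ are parallel for $\on-S$. The components $\phi=(R,S)$ of these tensors satisfy $\dd\phi=\big(S(\bar\theta)-\bar\omega\big)\cdot\phi$, where the dot denotes the action of $\gl(\R^{\bar n})$ on tensors. We may thus take for $X$ a space of tensors on $\R^{\bar n}$.
\end{example}

Let the target be tame. The map $\Id\times\phi$ relates $D_i$ to a vector field on $U\times X$, which we also call $D_i$. It is analytic in the variable $\xi\in X$, and analytic in all variables if the data are analytic. By induction,
\begin{equation}\label{eq:universal}
\Psi_j(x,p)=\Psi_j^0\big(j_x^j\lambda,\phi(p)\big),
\end{equation}
where $\Psi^0_j(a,\xi)$ is polynomial in $a$, definable and analytic, and determined by $G$, $n$ and the model. In the chart $v\mapsto\exp(H_v)(p_0)$ around a point $p_0\in\oP$, the map $\phi$ is analytic, because it is given by the flow of an analytic equation on $X$ with parameter $v$. Consequently:
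\begin{itemize}
\item[(A)] $\oP$ is covered by charts in which all the maps $\Psi_j(x,\cdot)$ are analytic.
\end{itemize}
Property (A) also holds for every analytic target, tame or not.

\section{Existence of affine immersions into tame targets}

\begin{teo}\label{thm:main}
Assume that the target is tame. There is an integer $k\ge1$, depending only on $G$ and on a model of the target, such that the following statements hold for arbitrary smooth data.
\begin{itemize}
\item[(a)] There is a dense open set $M_0\subset M$ such that an element $\sigma\in\pi^{-1}(M_0)$ is the initial value of a local solution if and only if $\sigma\in Z_k$.
\item[(b)] Let $\mathcal O$ be a relatively open subset of $Z_k$. All elements of $\mathcal O$ are initial values of local solutions if and only if $\pi:\mathcal O\to M$ is an open map.
\end{itemize}
Suppose, in addition, that $M$ is connected and simply-connected and that the target is complete.
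\begin{itemize}
\item[(c)] If $\pi:Z_k\to M$ is open, every $\sigma\in Z_k$ is the initial value of a unique global solution.
\item[(d)] If the data are analytic, a global solution exists if and only if $\pi(Z_k)=M$. It suffices that $\pi(Z_k)$ have an interior point.
\end{itemize}
\end{teo}

\begin{rem}
Under the hypotheses of \cite[Theorem~7.4]{PT}, the functions $B$ and $C$ vanish identically. Then $Z_k=Q$ and $\pi$ is open. By Example~\ref{exa:infhom}, that theorem follows from (b) and (c), with a weaker completeness assumption.
\end{rem}

\begin{proof}[Proof of {\rm(a)}]
Since $n\le\bar n$ and the sets $Z_k$ decrease, we may fix $n$. We may also work in one chart $U$. Let $Y_j\subset U\times X$ be the zero set of $\Psi^0_j(j^j_x\lambda,\xi)$, and let $Y_\infty=\bigcap_jY_j$. Set
\[\delta_j(x,\xi)=\min\Big\{(1+|\xi|)^{-1},\ \dist\big(\xi,Y_j(x)\cup(\R^m\setminus X)\big)\Big\}.\]
By Lemma~\ref{lem:loj} below, there is an integer $N_j\ge1$, independent of the data, such that for each $x$ and some integer $K=K(x)$,
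\begin{equation}\label{eq:loj}
\delta_j(x,\xi)^{N_j}\le K\big|\Psi^0_j(j^j_x\lambda,\xi)\big|\qquad\text{for all }\xi\in X.
\end{equation}
The set $Y_j\cup\big(U\times(\R^m\setminus X)\big)$ is closed in $U\times\R^m$, so $\delta_j$ is lower semicontinuous. Hence the points $x$ satisfying \eqref{eq:loj} with a given $K$ form a closed set. By Baire's theorem, $K$ can be chosen locally constant on a dense open set $U_j\subset U$. Define
\[j_0=1,\qquad j_{r+1}=j_r+2N_{j_r},\qquad\Delta_r=Y_{j_r}\setminus Y_{j_{r+1}},\qquad k=j_{m+1}.\]

\smallskip\noindent\emph{Step 1: invariance.} Fix $r$, put $j=j_r$, and let $W=(U_j\times X)\setminus\overline{\Delta_r}$. We claim that $Y_j\cap W$ is invariant under the flow in $W$ of each $D_v$, and is contained in $Y_\infty$.

Let $(x(t),\xi(t))$ be the integral curve of $D_v$ starting at a point of $Y_j\cap W$. This point lies in $Y_{j+2N_j}$, so $\Psi_j^0$ is $O(|t|^{2N_j+1})$ along the curve. By \eqref{eq:loj}, $\delta_j(x(t),\xi(t))=O(t^2)$. As $\xi(0)$ is an interior point of $X$, it follows that $\dist\big(\xi(t),Y_j(x(t))\big)=O(t^2)$. Nagumo's theorem gives the invariance. Thus, if a smooth function vanishes on $Y_j\cap W$, so do its derivatives along the $D_i$. Starting from $\Psi^0_1$, we obtain $Y_j\cap W\subset Y_\infty$.

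The set $\Delta_{r+1}$ is contained in $Y_j$ and is disjoint from $Y_\infty$ and from $\Delta_r$. The claim therefore shows that
\begin{equation}\label{eq:frontier}
\Delta_{r+1}\subset\overline{\Delta_r}\setminus\Delta_r\qquad\text{over }U_{j_r}.
\end{equation}

\smallskip\noindent\emph{Step 2: descent.} For an open ball $\mathcal B\subset\R^m$ with rational center and radius, consider
\[S_{r,\mathcal B}=\{x\in U:\Delta_r(x)\cap\mathcal B\ne\emptyset\}.\]
This is the preimage of a definable set under the continuous map $x\mapsto j_x^{j_{r+1}}\lambda$, so its boundary is nowhere dense by (D1). Let $x$ lie in all the $U_j$ and outside all these boundaries; such points are dense. If $(x,\xi)\in\overline{\Delta_r}$ and $\xi\in\mathcal B$, then $x$ is in the closure of $S_{r,\mathcal B}$, hence in $S_{r,\mathcal B}$. So $\xi$ is in the closure of $\Delta_r(x)$, and \eqref{eq:frontier} gives
\[\Delta_{r+1}(x)\subset\overline{\Delta_r(x)}\setminus\Delta_r(x).\]
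Each $\Delta_r(x)$ is a definable subset of $\R^m$. By (D2), $\Delta_{m+1}(x)$ is empty.

\smallskip\noindent\emph{Step 3: conclusion.} The set of $x$ with $\Delta_{m+1}(x)=\emptyset$ is dense, and its boundary is nowhere dense by (D1). Let $U'$ be the intersection of its interior with $U_k$; this is a dense open subset of $U$. By Step~1, $Y_k$ is invariant over $U'$ under the flows of the $D_v$. By \eqref{eq:universal}, the closed set $Z_k$ is locally the preimage of $Y_k$ under $\Id\times\phi$, so it is invariant over $U'$ as well. The radial section through a point of $Z_k$ over $U'$ thus stays in $Z_k\subset Z_1$ near that point, and is a solution by Lemma~\ref{lem:radial}. We take for $M_0$ the union of the sets $U'$.
\end{proof}

\begin{lem}\label{lem:loj}
Let $X\subset\R^m$ be open and definable, and let $\psi$ be a continuous definable map on $\R^q\times X$. Put $Y(a)=\{\xi:\psi(a,\xi)=0\}$ and
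\[\delta(a,\xi)=\min\Big\{(1+|\xi|)^{-1},\ \dist\big(\xi,Y(a)\cup(\R^m\setminus X)\big)\Big\}.\]
There is an integer $N\ge1$ such that, for each $a$, one has $\delta(a,\cdot)^N\le K|\psi(a,\cdot)|$ on $X$ for some constant $K=K(a)$.
\end{lem}
\begin{proof}
For $0<t\le1$, the set $\{\xi\in X:\delta(a,\xi)\ge t\}$ is compact and disjoint from $Y(a)$. Let $\mu(a,t)$ be the minimum of $1$ and of the values of $|\psi(a,\cdot)|$ on this set. The function $\mu$ is positive, definable and nondecreasing in $t$. By (D3), there is $N$ such that, for each $a$, $\mu(a,t)\ge t^N$ for small $t$. Hence $t^N\le K(a)\mu(a,t)$ for all $t\in\left]0,1\right]$. Take $t=\delta(a,\xi)$ when this number is nonzero.
\end{proof}

To pass from a dense open set to all points we use the next result, which holds for every analytic target as well.

\begin{prop}\label{prop:open}
Assume that the target is tame or analytic, and let the data be smooth. Let $\mathcal O$ be relatively open in $Z_\infty$. If $\pi:\mathcal O\to M$ is open, then every element of $\mathcal O$ is the initial value of a local solution.
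\end{prop}
\begin{proof}
Take a chart of $M$ and a chart of $\oP$ as in (A), in which the given element is $(0,0)$. Shrink $U$, and choose a ball $\Omega$ around $0$, relatively compact in the second chart, so that $(U\times\Omega)\cap Z_\infty\subset\mathcal O$. Write $\mathcal B_r$ for the open ball of radius $r$ around $0$, and fix $r<1$ with $\overline{\mathcal B}_{3r}\subset\Omega$. Let $x$ be so small that the flow of $D_x$ takes $(0,q)$ to a point $(tx,\Phi_tq)\in U\times\Omega$ for all $q\in\overline{\mathcal B}_{3r}$ and $t\in[0,1]$. Set
\begin{gather*}
A_t=\{q\in\mathcal B_{3r}:(tx,\Phi_tq)\in Z_\infty\},\\
\delta(t,q)=\min\{r,\dist(q,A_t)\}\quad\text{for }|q|\le r,\qquad d(t)=\delta(t,0).
\end{gather*}
We have $d(0)=0$. By Lemma~\ref{lem:radial}, it suffices to prove that $d$ is constant.

The function $\delta(\cdot,q)$ is lower semicontinuous because $Z_\infty$ is closed, and upper semicontinuous because $\pi\vert_{\mathcal O}$ is open. For each $t$, Noetherianity gives an index $j$ such that $Z_\infty(tx)\cap\Omega=Z_j(tx)\cap\Omega$. The map $\Phi_t$ is bi-Lipschitz, $\delta\le1$, and $|\Psi_j|$ increases with $j$. The \L ojasiewicz inequality therefore provides an integer $K=K(t)$ with
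\begin{equation}\label{eq:loj2}
\delta(t,q)^K\le K\big|\Psi_K(tx,\Phi_tq)\big|\qquad\text{for all }|q|\le r.
\end{equation}
For fixed $K$, this is a closed condition on $t$.

Let $\Sigma\subset[0,1]$ be the closed set of points having no neighborhood on which $d$ is constant, and suppose that $\Sigma\ne\emptyset$. By Baire's theorem, there is a relatively open interval $J$ meeting $\Sigma$ such that \eqref{eq:loj2} holds on $\Sigma\cap J$ with a single $K$.

Let $t,t'\in\Sigma\cap J$. If $d(t')<r$, choose $q\in A_{t'}$ with $|q|=d(t')$. All derivatives of $\tau\mapsto\Psi_K(\tau x,\Phi_\tau q)$ vanish at $t'$. Taylor's formula and \eqref{eq:loj2} give $\delta(t,q)\le K'|t-t'|^2$, with $K'$ independent of $t$, $t'$ and $q$. Thus
\[d(t)\le|q|+\delta(t,q)\le d(t')+K'|t-t'|^2.\]
The resulting inequality is trivial if $d(t')=r$. By symmetry,
\[|d(t)-d(t')|\le K'|t-t'|^2.\]
This estimate persists for $t\in\Sigma\cap J$ and arbitrary $t'\in J$. Indeed, replacing $t'$ by the nearest point of $\Sigma$ between $t$ and $t'$ does not change $d(t')$. So $d$ has derivative zero on $\Sigma\cap J$, and obviously on $J\setminus\Sigma$. Then $d$ is constant on $J$, a contradiction.
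\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Suppose that $\pi\vert_{\mathcal O}$ is open. Then $\mathcal O\cap\pi^{-1}(M_0)$ is dense in $\mathcal O$, and it lies in the closed set $Z_\infty$ by (a). Hence $\mathcal O$ is a relatively open subset of $Z_\infty$, and Proposition~\ref{prop:open} applies. Conversely, a solution through $\sigma\in\mathcal O$ is a continuous section with values in $Z_k$. So $\pi$ maps every neighborhood of $\sigma$ in $\mathcal O$ onto a neighborhood of $\pi(\sigma)$.
\end{proof}

\begin{proof}[Proof of {\rm(c)} and {\rm(d)}]
In both cases every $\sigma\in Z_\infty$ is the initial value of a local solution. In case (c) this follows from (b), which also gives $Z_k=Z_\infty$. In case (d), let $\widetilde F=(\Id,F)$ be the radial section through $\sigma$. The map $x\mapsto(x,\phi(F(x)))$ is given by the flow of an analytic equation, so $\Psi_1\circ\widetilde F$ is analytic near $0$ by \eqref{eq:universal}. Its Taylor series vanishes, and Lemma~\ref{lem:radial} applies. Moreover, if $\pi(Z_k)$ has an interior point, then $Z_\infty\ne\emptyset$ by (a).

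It remains to extend a germ of solution to $M$. By Lemma~\ref{lem:radial}, a germ is determined by its initial value, so solutions have the unique continuation property. Suppose that a germ has been continued along a smooth path $\gamma$ for $t<\tau$. In a trivialization near $\gamma(\tau)$, its values form a curve $p(t)\in\oP$ with $\bar\lambda(p')=\lambda(\gamma')$. This curve has bounded speed. By completeness it converges as $t\to\tau$, and the limit is a point of $Z_\infty$ over $\gamma(\tau)$. The local solution through that point satisfies the same ordinary differential equation along $\gamma$. It therefore agrees with the continuation for $t$ close to $\tau$, and extends it past $\tau$. Thus the germ continues along every smooth path, and the monodromy theorem gives a unique global solution.
\end{proof}

\begin{rem}
The last two proofs show that (b) and (c) hold for \emph{every} analytic target if $Z_k$ is replaced by $Z_\infty$.
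\end{rem}

\section{Existence of isometric immersions}

Let $(\oM,\bar g)$ be Riemannian, with its Levi-Civita connection and its full orthonormal frame bundle, so that $G=\Or(\bar n)$. \emph{Isometric data} consist of a Riemannian metric on $M$, a Euclidean bundle $E^0$ with a compatible connection $\nabla^0$, and a symmetric second fundamental form $\alpha^0$. As in \cite[Section~8]{PT}, $\nabla$ is the Levi-Civita connection, $A^0$ is minus the adjoint of $\alpha^0$, and $\widehat P$ consists of all orthonormal frames. Solutions are the isometric immersions with these fundamental forms and this normal connection. Theorem~\ref{thm:main} and Examples~\ref{exa:charts} and \ref{exa:AS} give:

\begin{cor}
Let $\oM$ be a compact analytic Riemannian manifold, a covering of one, or a homogeneous Riemannian manifold. There is an integer $k$ such that analytic isometric data on a connected, simply-connected manifold $M$ are realized by an isometric immersion into $\oM$ if and only if $\pi(Z_k)=M$. For homogeneous $\oM$, the integer $k$ depends only on $\bar n$.
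\end{cor}

For generic metrics, the assumptions of analyticity and simple connectedness can both be dropped.

\begin{teo}\label{thm:generic}
Let $\oM$ be a manifold of dimension $\bar n\ge2$ and set $k=11\bar n$. There is a residual set of Riemannian metrics on $\oM$, in the Whitney $C^\infty$ topology, such that every complete metric in this set has the following property. Smooth isometric data on a manifold $M$ of dimension $n\ge2$ admit a global solution if and only if $\pi(Z_k)=M$, and the solution is then unique.
\end{teo}
\begin{proof}
Take the residual set of Lemma~\ref{lem:rigid} below, and let $l=k-1$. Only sufficiency and uniqueness need proof. Assume that $\pi(Z_k)=M$. By the lemma, $Z_k$ has exactly one point $\sigma(x)$ over each $x$, which gives uniqueness. Center a chart at an arbitrary point, fix a small $x$, and write $\sigma(tx)=(tx,p(t))$ for $t\in[0,1]$. By Lemma~\ref{lem:radial}, it is enough to show that this is an integral curve of $D_x$.

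This is true near any $t_0$ near which $p$ is continuous. Indeed, by Lemma~\ref{lem:rigid}, we can choose a list $\psi$ of components of $\Psi_l$ whose differential along $\oP$ is invertible at $\sigma(t_0x)$. Near this point, $\psi^{-1}(0)$ is the graph of a smooth section, which contains our curve. As the curve lies in $Z_{l+1}$, we have $D_x\psi=0$ along it. So $D_x$ is tangent to the graph there, and equals the velocity of the curve.

Let $\Sigma$ be the closed set of points having no neighborhood on which $p$ is continuous, and suppose that $\Sigma\ne\emptyset$. The graph of $p$ is closed, so the preimages of compact sets under $p$ are closed. By Baire's theorem, there is a relatively open interval $J$ meeting $\Sigma$ such that $p(\Sigma\cap J)$ lies in a compact set $\mathcal C$. Each component of $J\setminus\Sigma$ has an endpoint $t_1\in\Sigma\cap J$. On that component the speed of $p$ is at most $\max_t|\lambda_{tx}(x)|$. By completeness, $p$ has a limit at $t_1$ from within the component, and this limit is $p(t_1)\in\mathcal C$ because the graph is closed. Hence $p(J)$ lies at bounded distance from $\mathcal C$, and is relatively compact. A map with closed graph into a compact space is continuous, which contradicts $J\cap\Sigma\ne\emptyset$.
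\end{proof}

\begin{lem}\label{lem:rigid}
Set $l=11\bar n-1$. For $\bar g$ in a residual set, the following holds for all isometric data with $n\ge2$ and all $x\in M$. The map $\Psi_l(x,\cdot)$ has at most one zero in $\oP$, and its differential at such a zero is injective.
\end{lem}
\begin{proof}
\emph{Step 1: reduction to surfaces.} Here $B=0$. The field $D_i$ is the lift of $\partial_i$ that moves $\sigma$ by parallel transport, while its base point in $\oM$ moves with velocity $\sigma(\partial_i)$. The function $C_{ij}$ is the matrix in the frame $s$ of
\[\sigma^{-1}\circ\oR(\sigma\partial_i,\sigma\partial_j)\circ\sigma-\widehat R(\partial_i,\partial_j),\]
where $\widehat R$ is the curvature of $\widehat\nabla$. A change of chart or frame replaces the $D_i$, and the components of $C$, by linear combinations of them whose coefficients are functions on $M$. So the linear span $\mathcal F$ of the components of $\Psi_l(x,\cdot)$ is an intrinsic space of functions on $\pi^{-1}(x)$. Restricting the bundle $\widehat E$ and its connection to a surface through $x$ replaces $\mathcal F$ by a subspace.

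Let $\sigma\in Z_l$ lie over $x$. Then $\lambda$ has the same $l$-jet at $x$ as $F^*\bar\lambda$, where $F$ is a frame along a germ of immersion $f$. We may therefore assume that $\widehat E=f^*T\oM$, with the induced connection, and that $\sigma=\Id$. After restriction, $f$ is a germ of immersion $(\R^2,0)\to(\oM,y)$. We have to show that, among all linear isometries $T_y\oM\to T_{y'}\oM$ with $y'\in\oM$, the identity is the only common zero of $\mathcal F$. We also have to show that the differentials at $\Id$ of the elements of $\mathcal F$ have no common nonzero null vector.

\smallskip\noindent\emph{Step 2: leading terms.} Fix a countable atlas of $\oM$. In a chart around $y$, parametrize $f$ as a graph over a coordinate plane. Let $g_0+g_1+\cdots$ be the Taylor series of $\bar g$ at $y$, and $g'_0+g'_1+\cdots$ its Taylor series in a chart at $y'$. Use the frame $F$ along $f$ obtained from the coordinate vectors by the Gram--Schmidt process. Then $j^d_0\lambda$ depends only on the $(d+1)$-jets of $f$ and $\bar g$.

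We have $C_{12}(x,p)=\big(R(p)-R(F(x))\big)(\theta_1,\theta_2)$, where $\theta_i=\theta_x(\partial_i)$, and the graph of $F$ is tangent to the $D_i$. The field $H_{(u,Y)}$ acts on the components of a tensor by covariant differentiation along $u$, minus the algebraic action of $Y$. Consequently, for $0\le d<l$ and $v\in\R^2$,
\begin{equation}\label{eq:leading}
(D_v^dC_{12})(0,\sigma)=\big(\sigma^*\on{}^d\oR-\on{}^d\oR\big)(f_*v,\dots,f_*v;f_*\partial_1,f_*\partial_2)+\cdots.
\end{equation}
The omitted terms are linear in the tensors $\sigma^*\on{}^e\oR-\on{}^e\oR$ with $e<d$, and their coefficients are polynomial in $j^d_0\lambda$. The components of \eqref{eq:leading} belong to $\mathcal F$. So the desired property can fail only in one of three ways:
\begin{itemize}
\item[(I)] the functions \eqref{eq:leading} all vanish at some $\sigma$ with $y'\ne y$;
\item[(II)] they all vanish at some $\sigma\ne\Id$ with $y'=y$;
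\item[(III)] their derivatives at $\Id$ all vanish in some direction $(u,Y)\ne0$, where $u\in T_y\oM$ and $Y\in\so(T_y\oM)$.
\end{itemize}
In case (III), let $\xi$ be the constant vector field $u$ on $T_y\oM$ if $u\ne0$, and the linear vector field $Y$ if $u=0$.

Choose $g_0$-orthonormal linear coordinates $z_a$ in which $\Pi=f_*\R^2$ is the $(z_1,z_2)$-plane. For a symmetric $2$-tensor $h$ with polynomial coefficients, set
\[\mathcal R(h)_{ab}=\big(\partial_1\partial_bh_{a2}-\partial_1\partial_ah_{b2}-\partial_2\partial_bh_{a1}+\partial_2\partial_ah_{b1}\big)\big\vert_\Pi.\]
Up to a constant factor, this is the linearized curvature of $h$, restricted to $\Pi$ as an $\so(\bar n)$-valued $2$-form. The tensor $\on{}^d\oR$ at $y$ depends only on $g_0,\dots,g_{d+2}$. It is affine in $g_{d+2}$, and the linear part is the $d$-th derivative of the linearized curvature.

Hence the $d$-th equation in each case is affine in a certain Taylor coefficient $h$, and involves no later coefficient. In case (I), $h=g'_{d+2}$. In case (II), and in case (III) with $u=0$, $h=g_{d+2}$. In case (III) with $u\ne0$, $h=g_{d+3}$. Up to nonzero factors, the linear parts in the three cases are
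\[h\mapsto\mathcal R(\sigma^*h),\qquad h\mapsto\mathcal R(\sigma^*h-h),\qquad h\mapsto\mathcal R(\mathcal L_\xi h).\]
Let $r_d$ be the rank of the relevant map, and set $r=\sum_{d=0}^{l-1}r_d$.

\smallskip\noindent\emph{Step 3: ranks.} Put $m=\bar n-2$ and $\mu=\bar n(\bar n-1)/2$. We claim that in all cases
\begin{equation}\label{eq:rank}
r\ge\big(m+\tfrac12\big)\,l(l-1)/2.
\end{equation}
Let $\mathfrak a=(z_3,\dots,z_{\bar n})$ be the ideal of $\Pi$. Let $\mathcal H_e$ be the space of symmetric $2$-tensors with homogeneous coefficients of degree $e$, taken modulo $\mathfrak a^2$. Then
\[\dim\mathcal H_{e+1}-\dim\mathcal H_e=\tfrac12\bar n(\bar n+1)(m+1)=\mu(\bar n+1)=:\kappa.\]
Let $\mathcal P_d$ be the space of $\so(\bar n)$-valued $2$-forms on $\Pi$ with homogeneous coefficients of degree $d$. It has dimension $\mu(d+1)$.

The operator $\mathcal R$ induces a \emph{surjection} $\mathcal H_{d+2}\to\mathcal P_d$. Indeed, let $q=q(z_1,z_2)$ and consider the tensors
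\[q\,\dd z_2^2,\qquad z_bq\,\dd z_1^2\quad(b\ge3),\qquad z_bq\,\dd z_a\dd z_2\quad(2\le a<b).\]
Their images have only the entry $(1,2)$, $(1,b)$ and $(a,b)$ above the diagonal, respectively. These entries are nonzero multiples of $\partial_1^2q$, $\partial_2q$ and $\partial_1q$.

It follows that $r_d=\mu(d+1)$ in case (I). The same holds when $\xi$ is a constant field tangent to $\Pi$, since then $\mathcal R\mathcal L_\xi=\partial_u\mathcal R$.

Suppose that $\sigma\Pi\ne\Pi$ in case (II). Take a linear form $z$ that vanishes on $\Pi$ but not on $\sigma\Pi$. For $h=z^2h'$ we have $\mathcal R(h)=0$ and $\sigma^*h=(z\circ\sigma)^2\sigma^*h'$. Since $z\circ\sigma\notin\mathfrak a$, multiplication by $(z\circ\sigma)^2$ embeds $\mathcal H_d$ in $\mathcal H_{d+2}$. Thus $r_d\ge\mu(d+1)-2\kappa$.

Suppose that $\xi$ is not tangent to $\Pi$ in case (III); say $w=\xi(z_3)\vert_\Pi\ne0$. Consider $h=z_3\big(h^0+\sum_{b\ge3}z_bh^b\big)$, where the coefficients of $h^0$ and $h^b$ depend only on $z_1,z_2$. If $\mathcal L_\xi h\equiv0$ modulo $\mathfrak a^2$, we find successively $wh^0=0$, then $wh^b=0$ for $b>3$, and then $2wh^3=0$. These tensors $h$ form a space of dimension at least $\dim\mathcal H_{d+1}$, so $r_d\ge\mu(d+1)-\kappa$.

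In all the cases considered so far,
\begin{equation}\label{eq:half}
r\ge\mu\,l(l-1)/4.
\end{equation}
Indeed, $r\ge\mu\big(l(l+1)/2-2(\bar n+1)l\big)$ and $l+3\ge8(\bar n+1)$.

In the remaining cases, $\sigma$ or $Y$ preserves $\Pi$. Then $r_d$ is the rank on $\mathcal P_d$ of the operator $\Lambda=\sigma^*-1$ or $\Lambda=\mathcal L_Y$. Suppose first that $\sigma\vert_\Pi\ne\Id$, respectively $Y\vert_\Pi\ne0$. There is a complex linear form $z$ on $\Pi$ that is an eigenvector of $\sigma^*$ with eigenvalue different from $1$, respectively of $\mathcal L_Y$ with nonzero eigenvalue. After complexification, multiplication by $z$ embeds the kernel of $\Lambda$ on $\mathcal P_d$ in an eigenspace of $\Lambda$ on $\mathcal P_{d+1}$ with nonzero eigenvalue. Hence $r_d+r_{d+1}\ge\mu(d+1)$. Summing over $0\le d\le l-2$ gives \eqref{eq:half} again. Since $\mu/2=(m+1)(m+2)/4\ge m+\frac12$, inequality \eqref{eq:half} implies \eqref{eq:rank}.

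Finally, suppose that $\sigma\vert_\Pi=\Id$, respectively $Y\vert_\Pi=0$. Let $W$ be the fixed space of $\sigma$, respectively the kernel of $Y$, so that $2\le\dim W<\bar n$. Now $\Lambda$ acts only on the values of the forms, in $\so(\bar n)=\Lambda^2\R^{\bar n}$. It is injective on $W\wedge W^\perp$, whose dimension is at least $m+1$. So $r_d\ge(m+1)(d+1)$, and \eqref{eq:rank} follows.

\smallskip\noindent\emph{Step 4: codimension.} The equations involve only the $(l+2)$-jets of the metric and the $l$-jet of $f$. Fix $g_0$ (and $g'_0$), the jet of $f$, and $\sigma$ or $(u,Y)$. Solving the equations in order of increasing degree, we see that they define a set of codimension at least $r$ in the remaining coefficients of the metric.

The $l$-jet of the graph $f$ depends on $m(l^2+3l)/2$ parameters. The element $\sigma$ or $(u,Y)$ depends on at most $\bar n(\bar n+1)/2$ parameters. All the conditions are semialgebraic. So the jets of metrics for which (II) or (III) occurs, and the pairs of jets for which (I) occurs, form semialgebraic sets of codimension at least
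\[r-\frac{m(l^2+3l)}2-\frac{\bar n(\bar n+1)}2\ge\frac{l(3\bar n+14)}4-\frac{\bar n(\bar n+1)}2>2\bar n.\]
Such a set is a finite union of submanifolds of codimension greater than $2\bar n$. Apply the jet and multijet transversality theorems \cite[Chapter~II, \S4]{GG} in each chart and each pair of charts. For a residual set of metrics, these submanifolds are avoided at every point and at every pair of distinct points.
\end{proof}

\begin{rem}
Theorem~\ref{thm:generic} holds also for arbitrary $G$-structures contained in the orthonormal frame bundles. Their set $Z_k$ is contained in the one for $\Or(\bar n)$. If it projects onto $M$, the unique isometric solution takes its values in it, and so preserves the $G$-structures.
\end{rem}

\section{Limits of the existence theorems}

\begin{example}[the assumptions on the target]
Let $n\ge2$, and take the isometric data of the unit sphere $M=S^n\subset\R^{n+1}$. They are analytic, and $\widehat R=0$. Consider the metric
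\[\bar g=\dd t^2+w(t)^2|\dd y|^2\]
on $S^1\times T^n$ or $\R\times T^n$, where $T^n$ is a flat torus, $w\ge1$, and the zero set of $w'w''$ has empty interior.

There is no local solution. Indeed, the curvature operator of $\bar g$ has eigenvalues $-w''/w$ and $-(w'/w)^2$, so it is injective where $w'w''\ne0$. A solution $f$ on a connected open set satisfies $\oR(\dd f\,\cdot,\dd f\,\cdot)=0$. Hence $w'w''$ vanishes on the range of $t\circ f$, and $t\circ f$ is constant. Then $f$ is a local isometry from the sphere to a flat torus, which is impossible.

On the other hand, suppose that $w(t)-w(t_0)=O(|t-t_0|^{k+2})$ for some $t_0$. Along $t=t_0$, the metric $\bar g$ has the same $(k+1)$-jet as a flat metric. The Euclidean embedding of the sphere then shows that $\pi(Z_k)=M$. Three choices of $w$ are of interest.
\begin{itemize}
\item If $w=2+\sin^{k+2}t$, the target is compact and analytic, and $\pi(Z_k)=M$. So the order in Theorem~\ref{thm:main} cannot be bounded in terms of the dimension.
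\item If $w=1+\exp(-1/\sin^2t)$, the target is compact and smooth, and $\pi(Z_\infty)=M$. So genericity cannot be omitted from Theorem~\ref{thm:generic}, even if infinite order is allowed.
\item Let $w=1+e^2$, where $e\not\equiv0$ is a real entire function with a zero of order $j$ at each positive integer $j$. The target is complete and analytic, and $\pi(Z_k)=M$ for every finite $k$. So tameness cannot be replaced by analyticity in Theorem~\ref{thm:main}.
\end{itemize}
\end{example}

\begin{example}[the assumptions on the data]
Let $\oM$ be the flat torus $(\R/2\pi\mathbb Z)^2$, with coordinates $(y_1,y_2)$. Let $G$ be trivial, and let $\oP$ be the coordinate frame rotated through the angle $\sin y_2$. This target is compact and analytic. On $M=\R$, consider data with
\[\lambda=\big((\cos\vartheta,\sin\vartheta),\,\beta J\big)\,\dd t,\qquad\vartheta(t)=e^{-1/t^2},\]
where $J$ is the rotation by a right angle and the function $\beta$ is chosen below. Equation \eqref{eq:PDE} determines $y_1$ by a quadrature, and for $y=y_2$ it reads
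\[y'=\sin(\vartheta+\sin y),\qquad(\sin y)'=\beta.\]
Let $y_+$ and $y_-$ solve the first equation with $y_+(0)=0$ and $y_-(0)=\pi$. By Gronwall's inequality, $y_\pm(t)-y_\pm(0)=O(|t|\vartheta(t))$. Hence
\[\beta_\pm:=(\sin y_\pm)'=(\pm1+o(1))\,\vartheta\qquad\text{as }t\to0.\]
Both functions are flat at $0$. So the function $\beta$ equal to $\beta_+$ for $t\ge0$ and to $\beta_-$ for $t\le0$ is smooth, and $\pi(Z_\infty)=M$.

Suppose that $y$ is a solution near $0$. Then $\sin y-\sin y(0)$ is flat at $0$. Since the sine is analytic and nonconstant, $y'(0)=0$. The first equation forces $y(0)=0$ or $y(0)=\pi$, so $y=y_+$ or $y=y_-$. This contradicts the second equation on one side of $0$.

Thus one cannot take $M_0=M$ in Theorem~\ref{thm:main}(a), openness cannot be replaced by surjectivity in (b) or (c), and (d) fails for smooth data.
\end{example}

\end{document}
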